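\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\begin{document}
\title[A residue proof of Saito's theorem]{A residue proof of Saito's theorem on\\rank one local systems and Aomoto complexes}
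\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short proof of a theorem of M.~Saito, which compares the cohomology of a rank 1 local system on the complement of a line arrangement with that of the Aomoto complex when the usual condition on residues fails at some collinear points. A first cohomology class is represented by a 1-form whose residue along each line is a rational function, and we show that the class vanishes by counting the zeros and poles of these functions. One of the four hypotheses of the theorem turns out to be unnecessary.
\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $X_1,\dots,X_d$ be distinct lines in $Y:=\PP^2$, defined by linear forms $\ell_1,\dots,\ell_d$. Write $X$ for their union, and $U:=Y\setminus X$. Fix a nontrivial rank 1 local system $L$ on $U$, together with complex numbers $\al_k$ of sum $0$ such that $L$ has monodromy $\exp(-2\pi i\al_k)$ around $X_k$. Then $L$ is the sheaf of horizontal sections of
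$$\nabla:=\ddd+\om\wedge\,,\q\hbox{where}\q\om:=\textstyle\sum_{k=1}^d\al_k\,\ddd\ell_k/\ell_k.
\leqno(1)$$
By Brieskorn's theorem \cite[Lemma 5]{Br}, the $\C$-algebra $\A^{\bullet}$ generated by the forms $\ddd\log(\ell_j/\ell_k)$ is isomorphic to $H^{\bullet}(U,\C)$. The inclusion of the {\it Aomoto complex} $(\A^{\bullet},\om\wedge)$ in the de Rham complex of $\nabla$ induces
$$H^j(\A^{\bullet},\om\wedge)\to H^j(U,L)\q\q(j\ges 0).
\leqno(2)$$
For $p\in X$, put $I_p:=\{k\mid p\in X_k\}$ and $\al_p:=\sum_{k\in I_p}\al_k$. Set
$$T:=\{p\in X\mid\#I_p\ges 3\},\q P:=\{p\in T\mid\al_p\in\Z_{>0}\}.$$
According to \cite{ESV} and \cite{STV}, the morphisms (2) are bijective if $P=\emptyset$ and
$$\al_k\notin\Z_{>0}\q\q(k\in[1,d]).
\leqno(3)$$
\sk
It is not always possible to choose the $\al_k$ in this way, and M.~Saito \cite{Sa2} found conditions under which $P$ may be nonempty. To state them, put $X^J:=\bigcup_{k\in J}X_k$ for $J\subset[1,d]$, and
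$$I^b:=\textstyle\bigcup_{p\in P}I_p,\q I^c:=[1,d]\setminus I^b,\q X^{(0)}:=\{p\in T\mid\al_p=0\}.$$
We prove his theorem in the following form.
\msn
{\bf Theorem 1.} {\it Suppose that $(3)$ and the three conditions below hold.
\skn
{\rm (a)} $P\subset X_d$, and $\al_p=1$ for every $p\in P$.
\skn
{\rm (b)} The space $X^{I^c}\setminus\bigl(X^{(0)}\cup X^{I^b}\bigr)$ is connected.
\skn
{\rm (c)} For every $k\in I^b$, the set $\bigl(X_k\cap X^{I^c}\bigr)\setminus X^{I^b\setminus\{k\}}$ has at least two points. For every $j\in I^c$, we have $\al_j\ne 0$.
\skn
Then both sides of $(2)$ vanish for $j\ne 2$, and both have dimension $\chi(U)$ for $j=2$. In particular, $(2)$ is bijective for $j=1$, and its two sides have the same dimension for all $j$.}
\ms
This is \cite[Theorem 1]{Sa2} without its condition~(d), which asks for two double points of $X$ on $X_d$. (Condition~(b) is written there with the analogue of $X^{(0)}$ for the subarrangement $X^{I^c}$. The two sets agree outside $X^{I^b}$.) Of hypothesis~(3), only the part $\al_d\ne 1$ is displayed in \cite{Sa2}. The rest is tacitly assumed there and is used at the beginning of \cite[3.4]{Sa2}. The theorem is false without it, see Example~(3.1) below.
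\sk
The proof in \cite{Sa2} allows an additional pole along the whole line $X_d$. It rests on the vanishing of the higher direct images of the sheaves of logarithmic forms, a global vanishing theorem from \cite{Sa1}, explicit bases for the graded pieces of the pole order filtration, and the computation of a connecting morphism in these bases. None of these is needed here. We allow an additional pole only along the exceptional curves over $P$, and work with the residues of a single 1-form. The first cohomology is then handled by Deligne's comparison theorem for normal crossing divisors, which is also the starting point of \cite{ESV} and \cite{Sa2}, and by the residue theorem on $\PP^1$.
\sk
Several ideas come from earlier work. Shifting the residues of a connection by twisting with a divisor is a standard device, see \cite{De}, \cite{EV}. For forms with constant residues, Lemma~(2.2) is a familiar property of Aomoto complexes, see \cite[Lemma 3.1]{LY}. The way we use (b) and then (c) follows the last step of \cite[3.4]{Sa2}. Bath \cite{Ba} showed that points with $\al_p=1$ are harmless for the twisted logarithmic comparison theorem, see also \cite[Section 3]{BaSa}. His theorem holds in any dimension and uses Castelnuovo--Mumford regularity. Proposition~(1.3) is an elementary counterpart in degree 1, proved independently of it.
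\sk
Other vanishing criteria are given in \cite{CDO}, \cite{BDY}, \cite{Xi}. They are formulated in terms of the points with $\al_p\in\Z$, whereas Theorem~1 takes the sign of $\al_p$ into account. The main application in \cite{Sa2}, to the Milnor monodromy eigenvalues of order 6 of the reflection arrangement $G_{31}$, is now also a special case of \cite{XYZ}.
\sk
In Section~1 we represent the first cohomology classes by 1-forms on a blow-up of $Y$. In Section~2 we study the residues of these forms and prove Theorem~1. Section~3 contains complements on the hypotheses, which are not used in the proof.
\bs\bs
\vbox{\centerline{\bf 1. Logarithmic forms on the blow-up}
\bsn
In this section we express $H^1(U,L)$ in terms of global 1-forms.}
\msn
{\bf 1.1.~Construction.} Let $\Yt\to Y$ be the blow-up at the points of $T$. Denote by $E_p$ the exceptional curve over $p\in T$, and by $\Xt_k$ the proper transform of $X_k$. These curves are isomorphic to $\PP^1$, and their union $D$ is a simple normal crossing divisor with complement $U$. The form $\om$ is logarithmic along $D$, with residue $\al_k$ along $\Xt_k$ and $\al_p$ along $E_p$. Set
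$$E:=\textstyle\sum_{p\in P}E_p,\q\K^j:=\Om^j_{\Yt}(\log D)\otimes\Oc_{\Yt}(E),$$
$$V:=\bigl\{\eta\in H^0(\Yt,\K^1)\mid\nabla\eta=0\bigr\}.$$
Note that $\om=\nabla(1)$ belongs to $V$. We will use the following classical result.
\msn
{\bf Theorem~1.2} (Deligne \cite[II, Corollaire 6.10]{De}). {\it Let $D$ be a normal crossing divisor on a smooth complex projective variety $S$. Let $\M$ be a vector bundle on $S$ with an integrable connection having logarithmic poles along $D$, and $L$ be the local system of its horizontal sections on $S\setminus D$. If no eigenvalue of the residue along any component of $D$ is a positive integer, then}
$$\HH^j\bigl(S,\Om_S^{\bullet}(\log D)\otimes\M\bigr)\cong H^j(S\setminus D,L)\q\q(j\ges 0).$$
\msn
{\bf Proposition~1.3.} {\it If $(3)$ holds and $\al_p=1$ for every $p\in P$, then}
$$H^1(U,L)\cong V/\C\,\om.
\leqno(1.3.1)$$
\msn
{\it Proof.} For a local equation $u$ of $E$, we have $\nabla(u^{-1})=u^{-1}(\om-\ddd u/u)$. So $\nabla$ is a logarithmic connection on $\Oc_{\Yt}(E)$. Its residue is $\al_p-1=0$ along $E_p$ for $p\in P$, and is that of $\om$ along the other components of $D$. None of these is a positive integer, and Theorem~(1.2) gives $H^1(U,L)\cong\HH^1(\Yt,\K^{\bullet})$.
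\sk
Since the $E_p$ are disjoint $(-1)$-curves, there is an exact sequence
$$0\to\Oc_{\Yt}\to\K^0\to\textstyle\bigoplus_{p\in P}\Oc_{E_p}(-1)\to 0.$$
The last sheaf has no cohomology, and $\Yt$ is a rational surface. Hence
$$H^0(\Yt,\K^0)=\C,\q H^1(\Yt,\K^0)=0.$$
In the spectral sequence $E_1^{a,b}=H^b(\Yt,\K^a)\Rightarrow\HH^{a+b}(\Yt,\K^{\bullet})$, we thus have $E_1^{0,1}=0$ and $E_2^{1,0}=V/\C\,\om$. This proves (1.3.1).
\bs\bs
\vbox{\centerline{\bf 2. Residues}
\bsn
In this section we show that $V=\C\,\om$, and deduce Theorem~1.}
\msn
{\bf 2.1.~Residues along the components.} Let $\eta\in V$, and let $A$ be a component of $D$ not contained in $E$. The residue $\be_A$ of $\eta$ along $A$ is a section of $\Oc_{\Yt}(E)|_A$, and it is zero if and only if $\eta$ has no pole along $A$. For $A=E_p$ with $p\notin P$, it is a constant $\be_p$. For $A=\Xt_k\cong X_k$, it is a rational function $\be_k$ on $X_k$, and
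$$\hbox{the poles of $\be_k$ are simple and lie in $X_k\cap P$.}
\leqno(2.1.1)$$
\sk
Suppose that two such components $A,B$ meet at a point $q$. Then $q\notin E$. In local coordinates at $q$ with $A=\{u=0\}$ and $B=\{v=0\}$, we can write
$$\eta=a\,\frac{\ddd u}{u}+b\,\frac{\ddd v}{v},\q\q\ddd\eta=(u\,\partial_ub-v\,\partial_va)\,\frac{\ddd u}{u}\wedge\frac{\ddd v}{v},$$
with $a,b$ holomorphic. The coefficient of $\ddd\eta$ vanishes at $q$, hence so does that of $\om\wedge\eta=-\ddd\eta$. If $\al_A,\al_B$ denote the residues of $\om$, this means that
$$\al_A\,\be_B(q)=\al_B\,\be_A(q).
\leqno(2.1.2)$$
\msn
{\bf Lemma~2.2.} {\it Let $\eta\in V$, and let $X_j,X_k$ be distinct lines meeting at $p\notin P$, with $\al_j\ne 0$ and $\be_j=0$. Then $\be_k(p)=0$ in each of the following cases.
\skn
{\rm (i)} $p\notin X^{(0)}$.
\skn
{\rm (ii)} $\be_l=0$ for every $l\in I_p\setminus\{k\}$.}
\msn
{\it Proof.} If $p$ is a double point, apply (2.1.2) to $\Xt_j$ and $\Xt_k$. If $p\in T$, apply it to $\Xt_j$ and $E_p$ to get $\be_p=0$, and then to $\Xt_k$ and $E_p$ to get $\al_p\be_k(p)=0$. This settles case~(i). In case~(ii), all the residues of $\eta$ near $E_p$ vanish except possibly $\be_k$. So $\eta$ pulls back to a 1-form on $E_p$ which is holomorphic outside the point $E_p\cap\Xt_k$ and has residue $\be_k(p)$ there. The residue theorem gives $\be_k(p)=0$, and the lemma is proved.
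\msn
{\bf Proposition~2.3.} {\it If $P\subset X_d$ and conditions {\rm(b)}, {\rm(c)} hold, then $V=\C\,\om$.}
\msn
{\it Proof.} Let $\eta\in V$. For $j\in I^c$, the line $X_j$ does not meet $P$, so $\be_j$ is constant by (2.1.1). Condition~(c) implies that $I^c\ne\emptyset$ and that $\al_j\ne 0$ on $I^c$. Subtracting a multiple of $\om$ from $\eta$, we may therefore assume that
$$J:=\{j\in I^c\mid\be_j=0\}$$
is nonempty. We claim that $\eta=0$.
\sk
If $J\ne I^c$, then by (b) there are $j\in J$ and $k\in I^c\setminus J$ such that $X_j$ and $X_k$ meet outside $X^{(0)}\cup X^{I^b}$. The constant $\be_k$ is then zero by Lemma~(2.2)(i), a contradiction. Thus $J=I^c$.
\sk
Let $k\in I^b\setminus\{d\}$. The two points of $X_k$ given by (c) lie on $X^{I^c}$, hence not in $P$, and every other line through them has its index in $I^c$. They are zeros of $\be_k$ by Lemma~(2.2)(ii). On the other hand, $\be_k$ has at most one pole, counted with multiplicity, since $X_k\cap P\subset X_k\cap X_d$. Thus $\be_k=0$.
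\sk
We now have $\be_k=0$ for all $k\ne d$. If $C\subset Y$ is a line avoiding the singular points of $X$, the pull-back of $\eta$ to $C$ has at most a simple pole at $C\cap X_d$ and no other pole. It is zero, because $\deg\Om_C^1=-2$. Every point of $U$ lies on two such lines, so $\eta=0$ as claimed.
\msn
{\bf 2.4.~Proof of Theorem~1.} Propositions~(1.3) and (2.3) give $H^1(U,L)=0$. The forms in $\A^1$ are closed and logarithmic along $D$. Hence every 1-cocycle of the Aomoto complex belongs to $V=\C\,\om$, and $H^1(\A^{\bullet},\om\wedge)=0$.
\sk
Both sides of (2) vanish for $j=0$, since $L$ is nontrivial and $\om\ne 0$. The smooth affine surface $U$ has the homotopy type of a finite CW complex of dimension at most 2, and $\A^{\bullet}\cong H^{\bullet}(U,\C)$. So both sides vanish for $j>2$ and have Euler characteristic $\chi(U)$. This is then their dimension for $j=2$, and Theorem~1 is proved.
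\bs\bs
\vbox{\centerline{\bf 3. Complements}
\bsn
In this section we show that hypothesis~(3) cannot be omitted, and that the other hypotheses can be relaxed.}
\msn
{\bf Example~3.1.} Let $X=\{(x^3-z^3)(y^3-z^3)=0\}$. Let $X_1,X_2,X_3$ be its lines through $q=[0:1:0]$, and $X_4,X_5,X_6$ those through $p=[1:0:0]$. The other singular points are nine double points. Take
$$(\al_1,\dots,\al_6)=\bigl(-\tfrac13,-\tfrac13,-\tfrac13,-1,-1,3\bigr).$$
Then $\al_q=-1$, $\al_p=1$, $P=\{p\}$ and $I^c=\{1,2,3\}$. Conditions (a), (b), (c) hold, we have $\al_6\ne 1$, and $X_6$ contains three double points. Since Proposition~(2.3) does not use (3), we get $H^1(\A^{\bullet},\om\wedge)=0$ as in (2.4).
\sk
However, $L$ extends to a nontrivial local system $L'$ on $U':=Y\setminus X^{I^c}$. This space is homotopy equivalent to $\PP^1$ minus three points, so $\dim H^1(U',L')=1$. The restriction $H^1(U',L')\to H^1(U,L)$ is injective, because $\pi_1(U)\to\pi_1(U')$ is surjective. Hence (2) is not bijective for $j=1$. Exchanging $\al_4$ and $\al_6$, we get a counterexample in which (3) fails only for a line other than $X_d$.
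\msn
{\bf Remarks~3.2.} (i) In the remark after \cite[3.4]{Sa2}, condition~(c) is weakened by removing from $X_k\cap X^{I^c}$ only the lines $X_j$ with $j\in I^b$ and $j<k$. The proof of Proposition~(2.3) covers this variant if the indices $k\in I^b\setminus\{d\}$ are treated in decreasing order. Indeed, the two given points of $X_k$ are not on $X_d$, since $X_k\cap X_d\subset P$. So the residues along all the other lines through them are already known to vanish, and Lemma~(2.2)(ii) applies.
\ms
(ii) The points of $P$ need not be collinear. Assume (3), and $\al_p=1$ for every $p\in P$. Let $N_k$ be the set of points $p\in X_k\setminus P$ which lie on some $X_j$ with $j<k$ and $\al_j\ne 0$, and which satisfy $p\notin X^{(0)}$ or $I_p\subset[1,k]$. The conclusion of Theorem~1 holds whenever the lines can be numbered so that
$$\al_1\ne 0,\q X_1\cap P=\emptyset,\q\#N_k>\#(X_k\cap P)\q(k\in[2,d-1]).
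\leqno(3.2.1)$$
To see this, subtract a multiple of $\om$ from $\eta\in V$ so that the constant $\be_1$ vanishes. If $\be_1=\dots=\be_{k-1}=0$ with $k<d$, then $\be_k$ vanishes on $N_k$ by Lemma~(2.2), and $\be_k=0$ by (2.1.1) and (3.2.1). The last paragraph of the proof of Proposition~(2.3) then gives $\eta=0$, and (2.4) applies without change.

\end{document}
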